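\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsthm,amsmath}

\newcommand{\om}{\omega}
\newcommand{\sse}{\subseteq}
\newcommand{\re}{\restriction}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\Pw}{\mathcal{P}(\omega)}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmMT}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\begin{frontmatter}

\title{Continuous cofinal maps on ultrafilters, revisited}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Dobrinen states that if an ultrafilter $\cU$ is Tukey reducible to a p-point or to a stable ordered-union ultrafilter, then each monotone cofinal map on $\cU$ is continuous on a cofinal set, and agrees there with a continuous monotone map on $\Pw$.

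We give a short proof of the first assertion, valid for every ultrafilter. The second assertion is false under CH: it holds exactly when $\cU$ is a p-point. We prove the whole theorem, under its original hypothesis, with the map on $\Pw$ finitely generated instead of continuous.
\end{abstract}

\begin{keyword}
ultrafilter \sep Tukey reducibility \sep cofinal map \sep p-point \sep stable ordered-union ultrafilter
\MSC 03E04 \sep 03E05 \sep 54D80
\end{keyword}

\end{frontmatter}

\section{Introduction}

Order each ultrafilter by reverse inclusion, so that its cofinal subsets are its bases. A map $f:\cU\to\cV$ is \emph{cofinal} if it carries bases to bases, and $\cV$ is \emph{Tukey reducible} to $\cU$, written $\cV\le_T\cU$, if such a map exists. The map can always be chosen \emph{monotone}, meaning that $X\sse Y$ implies $f(X)\sse f(Y)$ \cite[Fact 6]{DT}. A monotone map is cofinal as soon as its range is.

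This order comes from Tukey's work on convergence \cite{Tukey}. Isbell \cite{Isbell} constructed an ultrafilter on $\om$ which is Tukey above all others. The study of smaller Tukey types in \cite{DT} and \cite{RT} rests on canonical forms for monotone maps, and these are our subject.

Our ultrafilters live on countably infinite sets, which we identify with $\om$ when convenient, and $\Pw$ carries the Cantor topology. An ultrafilter is a \emph{p-point} if any countably many of its members almost contain a single member. Equivalently, every function on the base set is constant or finite-to-one on some member. The definition of a stable ordered-union ultrafilter is recalled in Section \ref{sec.fg}.

\begin{defn}[\cite{D11}]
An ultrafilter $\cU$ has \emph{continuous Tukey reductions} if every monotone cofinal $f:\cU\to\cV$ is continuous on some cofinal $\cX\sse\cU$. It has \emph{basic Tukey reductions} if, in addition, $\cX$ can be chosen so that $f\re\cX$ extends to a continuous monotone $\tilde f:\Pw\to\Pw$ whose restriction to $\cU$ is a cofinal map into $\cV$.
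\end{defn}

Dobrinen and Todorcevic proved that p-points have basic Tukey reductions \cite[Theorem 20 and its proof]{DT}. The main theorem of Dobrinen's paper \cite{D11} is the following statement. Its p-point case was published as Theorem 2.6 of \cite{D20}.
\begin{enumerate}
\item[(D)] Every ultrafilter Tukey reducible to a p-point, or to a stable ordered-union ultrafilter, has basic Tukey reductions.
\end{enumerate}

We do not prove (D) as it stands, because it is false under CH. This follows from our first result, which also answers Problem 1 of \cite{D11}.

\begin{thm}\label{thm.basic}
An ultrafilter has basic Tukey reductions if and only if it is a p-point.
\end{thm}

The form of (D) announced in the abstracts of \cite{D11} and \cite{D20} asserts only continuous Tukey reductions. That form is true, and it needs no hypothesis.

\begin{thm}\label{thm.cts}
Every ultrafilter has continuous Tukey reductions.
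\end{thm}

Call $F:\Pw\to\Pw$ \emph{finitely generated} if
\[
F(Y)=\bigcup\{F(s): s\sse Y\text{ is finite}\}\qquad\text{for all }Y\sse\om .
\]
For monotone $F$, this says that each set $\{Y:n\in F(Y)\}$ is open, whereas continuity says that it is clopen. The following theorem keeps the hypothesis of (D) and all of its conclusions, except for the continuity of $\tilde f$ in the cases which Theorem \ref{thm.basic} rules out.

\begin{thmMT}
Let $\cU$ be Tukey reducible to a p-point or to a stable ordered-union ultrafilter, and let $f:\cU\to\cV$ be monotone and cofinal. Then there are a cofinal $\cX\sse\cU$ and a monotone $\tilde f:\Pw\to\Pw$ such that
\begin{enumerate}
\item[(1)] $f\re\cX$ is continuous;
\item[(2)] $\tilde f\re\cX=f\re\cX$, and $\tilde f\re\cU$ is a cofinal map into $\cV$;
\item[(3)] $\tilde f$ is finitely generated, and is continuous if $\cU$ is a p-point.
\end{enumerate}
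\end{thmMT}

The arguments in \cite{D11} and \cite{D20} try to transfer continuity along a reduction, using an extension lemma and compactness. We transfer only a covering property, which takes one line. Continuity has a different source: if $\cU$ is not a p-point, then each member can be trimmed to a member $X$ which records $f(X)$.

The closest earlier result to (3) is Theorem 6.3 of \cite{D20}, on finitely generated reductions below Fubini iterates of p-points. It follows Raghavan's use of finitary maps in \cite{RT}. Lemma \ref{lem.ppoint} below is Theorem 20 of \cite{DT}, and our treatment of block sequences is a variant of Theorem 71 there. We include proofs of both.

Sections \ref{sec.basic}, \ref{sec.cts} and \ref{sec.fg} prove Theorem \ref{thm.basic}, Theorem \ref{thm.cts} and the Main Theorem, respectively. We assume throughout that the domain of $f$ is nonprincipal; otherwise a one-element $\cX$ and a constant $\tilde f$ suffice.

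\section{Only p-points have basic Tukey reductions}\label{sec.basic}

We begin with two observations.

First, suppose that a monotone $\tilde f:\Pw\to\Pw$ agrees with a monotone cofinal $f:\cU\to\cV$ on a cofinal set $\cX$. Then $\tilde f\re\cU$ is automatically a cofinal map into $\cV$. Indeed, each $U\in\cU$ contains some $X\in\cX$, so $\tilde f(U)\supseteq f(X)\in\cV$, and the range of $\tilde f\re\cU$ includes the base $f[\cX]$.

Second, if $h:\cW\to\Pw$ is monotone and $k<\om$, then $h(A)\cap k$ is constant for $A\in\cW$ below some member of $\cW$. Any member minimizing $|h(A)\cap k|$ will do. By intersecting, we can \emph{stabilize} finitely many monotone maps at once in this way.

\begin{lem}[Dobrinen--Todorcevic \cite{DT}]\label{lem.ppoint}
Let $\cW$ be a p-point and let $h:\cW\to\Pw$ be monotone. There are $W\in\cW$ and an infinite $K\sse\om$ such that
\begin{equation}\label{eq.ppoint}
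h(Y)\cap k=h\bigl(Y\cup(W\setminus k)\bigr)\cap k
\end{equation}
whenever $k\in K$, $Y\in\cW$ and $Y\sse W$. Moreover, $h$ agrees on $\{Y\in\cW:Y\sse W\}$ with a continuous monotone map $\tilde h:\Pw\to\Pw$.
\end{lem}

\begin{proof}
For each $k$, choose $W_k\in\cW$ below which the maps $A\mapsto h(s\cup A)\cap k$, for $s\sse k$, are all constant. Take $P\in\cW$ almost contained in every $W_k$, and choose $k_0<k_1<\cdots$ with $P\setminus k_{i+1}\sse W_{k_i}$. Some $W\sse P$ in $\cW$ misses $[k_i,k_{i+1})$ for all even $i$ or for all odd $i$. Let $K$ consist of the corresponding numbers $k_i$.

For $k\in K$ we have $W\setminus k\sse W_k$. So both $Y$ and $Y\cup(W\setminus k)$ have the form $(Y\cap k)\cup A$ with $A\in\cW$ and $A\sse W_k$. This gives \eqref{eq.ppoint}.

Put $\tilde h(Z)=\bigcap_{l\in K}h\bigl((Z\cap W)\cup(W\setminus l)\bigr)$, a monotone map. The terms decrease with $l$, and by \eqref{eq.ppoint} those with $l\ge k$ agree below $k$, for $k\in K$. Hence
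\[
\tilde h(Z)\cap k=h\bigl((Z\cap W)\cup(W\setminus k)\bigr)\cap k .
\]
The right side depends only on $Z\cap k$, and it equals $h(Z)\cap k$ when $Z\in\cW$ and $Z\sse W$.
\end{proof}

The following notation is used whenever $\cU$ is not a p-point. Fix $\pi:\om\to\om$ which is neither constant nor finite-to-one on any member of $\cU$, and call $\pi^{-1}\{c\}$ \emph{column} $c$. For $B\sse\om$ and $\phi\in\om^\om$, let
\[
B/\phi=\{j\in B: j\ge\phi(\pi(j))\}.
\]
This removes finitely many points from each column, so $B\in\cU$ implies $B/\phi\in\cU$. Every $B\in\cU$ has infinite intersection with infinitely many columns. Otherwise some $B/\phi$ would lie in finitely many columns, and one of those would belong to $\cU$.

\begin{proof}[Proof of Theorem \ref{thm.basic}]
Lemma \ref{lem.ppoint} handles p-points. Suppose that $\cU$ is not a p-point, and consider the monotone cofinal map $f(X)=\pi[X]$ from $\cU$ to the image ultrafilter $\pi(\cU)$. Assume that $f$ agrees on a cofinal set $\cX$ with a continuous map on $\Pw$. By compactness there is an increasing $\phi\in\om^\om$ such that, for $X\in\cX$, the set $X\cap\phi(n)$ determines whether $n\in f(X)$.

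Choose $X\in\cX$ with $X\sse\om/\phi$, and let $n=\min\pi[X]$. Each $j\in X$ satisfies $j\ge\phi(\pi(j))\ge\phi(n)$. Now choose $Y\in\cX$ with $Y\sse X\setminus\pi^{-1}\{n\}$. Then $X\cap\phi(n)=Y\cap\phi(n)=\emptyset$, although $n\in f(X)\setminus f(Y)$. This is a contradiction.
\end{proof}

This argument extends an observation about Fubini products in Section 3 of \cite{D11}. It applies equally to the definition of basic Tukey reductions in \cite{D20}, which postulates such a function $\phi$ directly.

\begin{cor}
The p-point case of {\rm(D)} fails if there is a Ramsey ultrafilter. The other case fails if there is a stable ordered-union ultrafilter. In particular, both fail under CH.
\end{cor}

\begin{proof}
If $\cW$ is Ramsey, then it is a p-point, and the sets $[Y]^2$ for $Y\in\cW$ generate an ultrafilter $\cU$ on $[\om]^2$. The map $Y\mapsto[Y]^2$ shows that $\cU\le_T\cW$. The function $\min$ is neither constant nor finite-to-one on any $[Y]^2$, so $\cU$ is not a p-point.

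Likewise, $\min$ is neither constant nor finite-to-one on the set of finite unions of an infinite block sequence. So a stable ordered-union ultrafilter is not a p-point, although it is Tukey reducible to itself. Apply Theorem \ref{thm.basic} in both cases. Both kinds of ultrafilter exist under CH (see \cite{Blass} for the second).
\end{proof}

\begin{rem}
There is a gap in Claim 2 of the proof of Theorem 8 in \cite{D11}, and of Theorem 2.5 in \cite{D20}. A bound is found for each point $Y$ of a compact set, and a finite subcover is used to make it uniform. However, the bound for $Y$ need not work for the other points near $Y$.

One can say exactly when (D) holds below a p-point $\cW$. Benhamou, Dobrinen and \"Ozalp \cite{BDO} show that an ultrafilter $\cU$ is a strong p-point iff $\om^\om\not\le_T\cU$, iff $\cU$ is a p-point with $\cU\cdot\cU\not\le_T\cU$. So if $\cW$ is strong, every ultrafilter below it is a p-point. If it is not, the non-p-point $\cW\cdot\cW$ lies below it. By Theorem \ref{thm.basic}, (D) holds below $\cW$ precisely when $\cW$ is strong.
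\end{rem}

\section{Every ultrafilter has continuous Tukey reductions}\label{sec.cts}

Fix a non-p-point $\cU$, with $\pi$ as above, and a monotone $f:\cU\to\Pw$. For $X\in\cU$, take the least point of $X$ in each column that $X$ meets, and list these points as $x_0<x_1<\cdots$. Define
\[
\delta(X)=\{n:\pi(x_{2n})<\pi(x_{2n+1})\}.
\]
The points $x_0,\dots,x_{2n+1}$ can be read off from a finite initial segment of $X$, so $\delta$ is continuous on $\cU$. We shall show that $f=\delta$ on a cofinal set.

Let $B\in\cU$, $n<\om$ and $\sigma\in\om^{<\om}$. A \emph{witness} for $(B,n,\sigma)$ is a function $\psi\in\om^\om$ extending $\sigma$ such that $n\notin f(B/\psi)$. The next construction alternately decides a bit of $f(X)$ and records the decision, on the pattern of Friedberg's jump inversion \cite{Friedberg}. Clause (b) is needed only in Section \ref{sec.fg}.

\begin{lem}\label{lem.code}
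Let $B\in\cU$. For each $(n,\sigma)$ such that $(B,n,\sigma)$ has a witness, let one witness $\psi_{n,\sigma}$ be given. Then there is $X\in\cU$ with $X\sse B$ such that
\begin{enumerate}
\item[(a)] $f(X)=\delta(X)$;
\item[(b)] for each $n\notin f(X)$ there is a $\sigma$ such that $\psi_{n,\sigma}$ is defined, $X\sse B/\psi_{n,\sigma}$, and $X$ meets exactly $2n$ of the columns $c<|\sigma|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_0<c_1<\cdots$ be the columns in which $B$ is infinite. Choose $\phi_0$ so that $B/\phi_0$ misses all other columns. Given $\phi_n$, put $\sigma_n=\phi_n\re c_{2n}$, and call $n$ \emph{negative} if $(B,n,\sigma_n)$ has a witness. Let $\chi$ be the pointwise maximum of $\phi_n$ and $\psi_{n,\sigma_n}$ if $n$ is negative, and let $\chi=\phi_n$ otherwise.

The set $B/\chi$ is infinite in columns $c_{2n}$ and $c_{2n+1}$. So we can pick $x_{2n}<x_{2n+1}$ in $B/\chi$, one from each of these columns, such that
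\[
\pi(x_{2n})>\pi(x_{2n+1})\iff n\text{ is negative}.
\]
Define
\[
\phi_{n+1}(c)=
\begin{cases}
\chi(c)&\text{if }c<c_{2n},\\
x_i&\text{if }c=\pi(x_i)\text{ with }i\in\{2n,2n+1\},\\
\max\{\chi(c),\,x_{2n+1}+1\}&\text{otherwise.}
\end{cases}
\]
Then $\phi_n\le\chi\le\phi_{n+1}$, and all three functions extend $\sigma_n$. Hence the $\phi_n$ increase to a limit $\phi\in\om^\om$ which extends every $\sigma_n$. Let $X=B/\phi\in\cU$.

The set $X$ meets exactly the columns $c_i$, and its least points in these columns are the chosen points $x_i$. The third case in the definition of $\phi_{n+1}$ ensures $x_{2n+1}<x_{2n+2}$, so the $x_i$ are listed in increasing order. Thus $n\notin\delta(X)$ iff $n$ is negative.

If $n$ is negative, then $\phi\ge\psi_{n,\sigma_n}$. So $X\sse B/\psi_{n,\sigma_n}$, and $n\notin f(X)$ by monotonicity. If $n$ is not negative, then $\phi$ is not a witness for $(B,n,\sigma_n)$, so $n\in f(X)$. This proves (a), and also (b) with $\sigma=\sigma_n$.
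\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.cts}]
If $\cU$ is a p-point, use Lemma \ref{lem.ppoint}. Otherwise $\{X\in\cU:f(X)=\delta(X)\}$ is cofinal by Lemma \ref{lem.code}(a), and $f$ is continuous on it.
\end{proof}

\begin{rem}
Isbell's ultrafilter has $2^{\mathfrak c}$ ultrafilters below it, but only $\mathfrak c$ continuous or finitely generated maps are defined on it. So continuity on a cofinal set does not yield a continuous cofinal map on the whole ultrafilter, contrary to a remark in the introduction of \cite{D11}. The same count shows that the hypothesis of the Main Theorem cannot be dropped.
\end{rem}

\section{The extension can be taken finitely generated}\label{sec.fg}

Let $\FIN$ be the set of nonempty finite subsets of $\om$, and write $a<b$ for $\max a<\min b$. For an infinite block sequence $Y=(y_0<y_1<\cdots)$ in $\FIN$, let $[Y]$ be the set of nonempty finite unions of its blocks. An ultrafilter $\cW$ on $\FIN$ is \emph{ordered-union} if it has a base of sets $[Y]$. It is \emph{stable} if, whenever $[Y_k]\in\cW$ for all $k<\om$, there is $[Y]\in\cW$ such that each $[Y_k]$ contains all but finitely many blocks of $Y$ \cite{Blass}.

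The hypothesis of the Main Theorem is used only through the following property.

\begin{defn}
An ultrafilter $\cU$ \emph{has countable covers} if for every monotone $h:\cU\to\Pw$ there are a cofinal $\cB\sse\cU$ and a countable $\cC\sse\cU$ such that, whenever $B\in\cB$ and $n\notin h(B)$, some $C\in\cC$ satisfies $B\sse C$ and $n\notin h(C)$.
\end{defn}

\begin{lem}\label{lem.covers}
If $\cU\le_T\cW$, where $\cW$ is a p-point or a stable ordered-union ultrafilter, then $\cU$ has countable covers.
\end{lem}

\begin{proof}
Let $g:\cW\to\cU$ be monotone and cofinal. If $\cB$ and $\cC$ work for $h\circ g$, then $g[\cB]$ and $g[\cC]$ work for $h$. It therefore suffices to consider a monotone $h:\cW\to\Pw$.

If $\cW$ is a p-point, take $W$ from Lemma \ref{lem.ppoint}. By \eqref{eq.ppoint}, we may let $\cB=\{Y\in\cW:Y\sse W\}$ and let $\cC$ be the family of cofinite subsets of $W$.

Now let $\cW$ be stable ordered-union. For $S,A\sse\FIN$, put
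\[
S*A=S\cup A\cup\{u\cup a:u\in S,\ a\in A\}.
\]
For each $k$, choose $W_k=[Y_k]\in\cW$ below which the maps $A\mapsto h(S*A)\cap k$ are constant, for the finitely many families $S$ of nonempty subsets of $k+1$.

We claim that there is $[Z]\in\cW$ such that $b\in W_{\max a}$ for all $a<b$ in $[Z]$. This is a standard consequence of stability (see \cite{Blass}), and a familiar parity argument proves it. Stability gives $P\in\cW$ and $r\in\om^\om$ such that each $b\in P$ with $\min b\ge r(k)$ lies in $W_k$. Let $\gamma(a)$ count the pairs $x<x'$ of consecutive elements of $a$ with $x'\ge r(x)$. Choose $[Z]\sse P$ in $\cW$ on which $\gamma$ has constant parity. For $a<b$ in $[Z]$, the number
\[
\gamma(a\cup b)-\gamma(a)-\gamma(b)
\]
is $1$ if $\min b\ge r(\max a)$, and $0$ otherwise. Its parity does not depend on the pair, and it is $1$ for some pair. So it is always $1$, and the claim follows.

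Let $\cB$ consist of the sets $[Y]\in\cW$ contained in $[Z]$, and let $\cC$ consist of the countably many sets $S*W_k$ with $S$ finite. Suppose $[Y]\in\cB$ and $n\notin h([Y])$. Take a block $y$ of $Y$ with $k=\max y>n$, and put
\[
S=\{a\in[Y]:\max a\le k\},\qquad A=\{b\in[Y]:\min b>k\}.
\]
Then $A\in\cW$, since $[Y]\setminus A$ contains no set of the form $[Y']$. Also $A\sse W_k$ by the claim. Thus $[Y]=S*A\sse S*W_k$, and $n\notin h(S*W_k)$ by the choice of $W_k$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\cU$ is a p-point, apply Lemma \ref{lem.ppoint}. Otherwise use the notation of Section \ref{sec.cts}. The map
\[
h(B)=\{(n,\sigma):(B,n,\sigma)\text{ has no witness}\}
\]
is monotone from $\cU$ to the power set of the countable set $\om\times\om^{<\om}$. Take $\cB$ and $\cC$ for $h$ by Lemma \ref{lem.covers}.

List as $(C_i,n_i,\sigma_i)$, for $i\in I\sse\om$, the triples in $\cC\times\om\times\om^{<\om}$ which have a witness, and choose witnesses $\psi_i$. Raising values beyond $\sigma_i$ preserves being a witness, so we may assume that $\psi_i(c)\ge i$ for all $c\ge|\sigma_i|$. Put $E_i=C_i/\psi_i$. Then
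\begin{equation}\label{eq.E}
n_i\notin f(E_i),\quad\text{and}\quad E_i\cap i\text{ lies in the columns }c<|\sigma_i|.
\end{equation}

For $Y\sse\om$, put $n$ into $\tilde f(Y)$ iff there is a $k$ such that
\begin{enumerate}
\item[(i)] $Y\cap k$ meets more than $2n$ columns, and
\item[(ii)] $Y\not\sse E_i$ for each $i\in I\cap k$ with $n_i=n$.
\end{enumerate}
If $k$ works for $Y$, then it works for every superset of a suitable finite subset of $Y$. So $\tilde f$ is monotone and finitely generated. By the first observation of Section \ref{sec.basic}, it remains to show that
\[
\cX=\{X\in\cU:f(X)=\delta(X)=\tilde f(X)\}
\]
is cofinal.

Let $B\in\cB$. Whenever $(B,n,\sigma)$ has a witness, there is an $i$ with $B\sse C_i$ and $(n_i,\sigma_i)=(n,\sigma)$. Then $\psi_i$ is a witness for $(B,n,\sigma)$, and we take it as $\psi_{n,\sigma}$. Lemma \ref{lem.code} gives $X\sse B$ in $\cU$ with $f(X)=\delta(X)$. We check that $\tilde f(X)=f(X)$.

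Suppose $n\in f(X)$. By \eqref{eq.E} and monotonicity, (ii) holds for $X$ and every $k$. Since (i) holds for large $k$, we get $n\in\tilde f(X)$.

Suppose $n\notin f(X)$. By Lemma \ref{lem.code}(b), there is an $i$ such that $n_i=n$, $X\sse B/\psi_i\sse E_i$, and $X$ meets exactly $2n$ of the columns $c<|\sigma_i|$. By \eqref{eq.E}, the set $X\cap i$ meets at most $2n$ columns. So every $k$ satisfying (i) exceeds $i$, and therefore fails (ii). Hence $n\notin\tilde f(X)$.
\end{proof}

\section{Open problems}

Two questions are left open here. In \cite{D11}, an ultrafilter $\cU$ is said to \emph{support continuous cofinal maps} if each $\cV\le_T\cU$ admits some monotone cofinal map from $\cU$ to $\cV$ which is continuous on all of $\cU$. Theorem \ref{thm.basic} does not settle when this happens, since the map need not agree anywhere with a prescribed one.

\begin{problem}
Which ultrafilters Tukey reducible to a p-point support continuous cofinal maps?
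\end{problem}

Having countable covers is inherited under Tukey reducibility, and our proof shows that it implies the conclusion of the Main Theorem.

\begin{problem}
Suppose that $\cU$ satisfies the conclusion of the Main Theorem for every monotone cofinal map. Must the same be true of every ultrafilter Tukey reducible to $\cU$?
\end{problem}

\end{document}
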